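# THE MAXIMUM OF THE PERIODOGRAM IN REGRESSION WITH LONG-RANGE AND CYCLICALLY DEPENDENT ERRORS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The largest ordinates of the standardized periodogram are studied for noise that is a measurable function of a stationary Gaussian sequence. Poisson and Gumbel limit laws are proved under the Breuer–Major condition, and also for spectra with finitely many power-law poles of arbitrary strength. The moment assumption is the one known from the independent case. An example shows that the Gumbel law can fail just beyond the Breuer–Major exponent. A test for hidden periodicities and its exact detection threshold are deduced.

## 1. Introduction

Suppose that we observe

$$x(t)=\sum_{k=1}^{N}(A_k\cos\varphi_kt+B_k\sin\varphi_kt)+\varepsilon(t),\qquad t=1,\dots,n,\tag{1}$$

where $\varepsilon(t)=G(\xi(t))$ and $\xi$ is stationary and Gaussian. Ivanov, Leonenko, Ruiz-Medina and Zhurakovsky (2013) studied this model in continuous time, for $\xi$ with covariance function

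$$B(t)=\sum_{j=0}^{\kappa}D_j\frac{\cos\varkappa_jt}{(1+t^2)^{\alpha_j/2}},\qquad D_j>0,\quad \alpha_j>0.\tag{2}$$

They proved that the least-squares estimate is consistent, and that it is asymptotically normal when $\min_j\alpha_j$ times the Hermite rank of $G$ exceeds one. In their setting the harmonics are known to be present and have fixed amplitudes. For consistency it is then enough that the periodogram of the noise is $o_P(n)$ uniformly in the frequency, which is their Lemma 2.

The detection of hidden periodicities asks more. One must decide whether an observed peak comes from a harmonic or from the noise, and know how weak a harmonic can still be found. Both questions depend on the law of the highest noise peak. Put

$$S(\lambda)=\frac1{\sqrt n}\sum_{t=1}^ne^{i\lambda t}\varepsilon(t),\qquad I(\lambda)=|S(\lambda)|^2,\qquad v(\lambda)=EI(\lambda).$$

Let $\Lambda_n$ be the set of Fourier frequencies $2\pi j/n$ modulo $2\pi$, and let $\Lambda_n^+=\Lambda_n\cap(0,\pi)$. The subject of this paper is the limit law

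$$P\Big\{\max_{\lambda\in\Lambda_n^+}\frac{I(\lambda)}{v(\lambda)}-\log\frac n2\le y\Big\}\longrightarrow\exp(-e^{-y}),\qquad y\in\mathbb R.\tag{3}$$

We allow every measurable $G$ with $EG^2\log^+|G|<\infty$, and assume as usual that the spectral density of the noise is bounded away from zero. The results are as follows.

* The law (3) holds for the model (2) with **all** $\alpha_j>0$ and all Hermite ranks, and for much more general spectra with finitely many poles. No frequency has to be excluded.
* It holds under the condition of Breuer and Major (1983), with no further assumption on $\xi$.
* It holds whenever $\xi$ has a spectral density in some $L_s$, $s>1$, after $O(n^{1-c})$ non-random frequencies are removed.
* It can fail for the Hermite polynomial $G=H_m$, $m\ge2$, although $\sum_t|B(t)|^p<\infty$ for every $p>m$.

The first three statements follow from one Poisson limit theorem (Theorems 1 and 2), and the fourth is Theorem 3. Theorem 4 gives a test that uses neither $G$ nor $B$, together with the amplitude at which it starts to detect.

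The study of the largest ordinate began with Fisher (1929), for Gaussian white noise. Hannan (1961) treated Gaussian linear noise, and An, Chen and Hannan (1983) found the almost sure order of the maximum for linear processes. Davis and Mikosch (1999) proved the Gumbel law for independent errors with $2+\delta$ moments and for short-memory linear filters of them. The closest result is that of Lin and Liu (2009). They weakened the moment assumption to condition **A2** below. Under stronger moment assumptions they also covered Lipschitz functions of short-memory linear processes, and causal processes whose physical dependence coefficients have tail sums $o(1/\log n)$.

All these noises have summable covariances, and the proofs reduce the problem to independent or $m$-dependent variables. To my knowledge, (3) was not known for non-linear noise with long memory, nor under the Breuer–Major condition alone. With long memory even a single $S(\lambda)$ may have a non-Gaussian limit (Rosenblatt, 1981). Central limit theorems for a fixed number of weights, such as that of Ivanov, Leonenko, Ruiz-Medina and Savich (2013), do not reach the probabilities of order $1/n$ that govern (3).

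The proof writes all the $S(\lambda)$ as terminal values of continuous martingales. Martingale representations were used for normal approximation by Nualart and Peccati (2005) and by Eldan, Mikulincer and Zhai (2020). Koike (2019) approximated maxima of smooth Wiener functionals by Malliavin calculus. Two further steps are needed here. First, entrywise control of the terminal quadratic covariation, with accuracy $o(1/\log n)$, is shown to determine the extremes. Second, this control is obtained without any smoothness of $G$.

## 2. Noise processes and resonant frequencies

Frequencies are points of $\mathbb R/2\pi\mathbb Z$, and $|x|$ is the distance to $0$. For a measure $\nu$ we write $\nu(x;h)=\nu\{y:|y-x|\le h\}$. The letters $C,c$ denote positive constants that do not depend on $n$ or on the frequencies. For matrices, $\|\cdot\|$ is the operator norm.

**A1.** The sequence $\xi$ is stationary and Gaussian, with mean $0$, variance $1$, covariance function $B$ and spectral measure $\sigma$. For some integer $p\ge2$, $\sum_t|B(t)|^p<\infty$.

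**A2.** $\varepsilon(t)=G(\xi(t))$, where $G$ is measurable, $E\varepsilon(0)=0$, $E\varepsilon^2(0)>0$, and

$$\omega(y):=E[\varepsilon^2(0);|\varepsilon(0)|>y]=o(1/\log y),\qquad y\to\infty.$$

**A3.** The sequence $\varepsilon$ has a spectral density $f_\varepsilon$, and $\inf f_\varepsilon>0$.

The exponent $p$ is not tied to the Hermite rank, so **A1** allows any power decay of $B$. Cyclical dependence is described by the next condition, which is assumed only where stated.

**A4.** The measure $\sigma$ has a density $f(x)\asymp\sum_j\phi_j(|x-\varkappa_j|)$, where the sum is finite. Each $\phi_j$ is positive and non-increasing on $(0,\pi]$, and $x^{1-\alpha}\phi_j(x)$ is non-decreasing for some $\alpha\in(0,1]$.

**Remark 1.** Under **A4**, $f$ is bounded below and belongs to some $L_s$, $s>1$. Hence **A3** holds, and the summability in **A1** follows from the Hausdorff–Young inequality. The covariance (2), restricted to the integers, satisfies **A4** with poles $\pm\varkappa_j$. Indeed, the spectral density of $(1+t^2)^{-a/2}$ on the line is positive, smooth off the origin and exponentially decreasing. Near the origin it has order $|x|^{a-1}$, $\log(1/|x|)$ or $1$, according as $a<1$, $a=1$ or $a>1$. Long-memory fractional Gaussian noise and Gegenbauer processes also satisfy **A4**.

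Write $G=\sum_{q\ge1}C_qH_q/q!$ and $D(x)=\sum_{t=1}^ne^{itx}$. Then $|D(x)|\le\min(n,\pi/|x|)$, and by **A3**

$$v(\lambda)=\sum_q\frac{C_q^2}{q!}v_q(\lambda)\ge c,\qquad v_q(\lambda)=\frac1n\int|D(\lambda+x)|^2\sigma^{*q}(dx).\tag{4}$$

Consider the $n\times n$ matrices $T_r=(B^r(s-t))$ and $\Delta_\lambda=\mathrm{diag}(e^{i\lambda t})$. Hölder's inequality gives

$$\|T_r\|\le\sum_{|t|<n}|B(t)|^r\le Cn^{(1-r/p)_+}.\tag{5}$$

**Definition 1.** The *resonance coefficient* $\delta_n(\lambda)\ge0$ is given by

$$\delta_n^2(\lambda)=\max\Big\{\frac{\|T_r^{1/2}\Delta_\lambda T_{r'}^{1/2}\|^2}{n\,v(\lambda)}:\ r,r'\ge1,\ r+r'\le p,\ C_{r+r'}\ne0\Big\}.$$

An empty maximum is zero.

This coefficient is even in $\lambda$. It is large when $\lambda$ is the sum of two frequencies at which $\sigma^{*r}$ and $\sigma^{*r'}$ are both strongly concentrated. For non-random sets $J_n\subset\Lambda_n^+$ we consider the following condition.

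**B1.** For every $A>0$, the number of $\lambda\in J_n$ with $\delta_n(\lambda)>(\log n)^{-A}$ is at most $\exp\{(\log n)^{o(1)}\}$.

The next two lemmas, under **A1**–**A3**, concern second moments only.

**Lemma 1.** *Let $\nu$ be $\sigma$ or $f_\varepsilon(x)dx$. For every $z$,*

$$\Big(\int|D(z+x)|\,\nu(dx)\Big)^2\le Cn^{-1/(4p)}\int|D(z+x)|^2\nu(dx)+Cn^{1/2}.$$

*Proof.* The Fourier coefficients of $\nu$ are bounded by $C|B(t)|$. Integrating the Fejér kernel of order $\lfloor1/h\rfloor$ gives $\nu(x;h)\le Ch\sum_{|t|\le1/h}|B(t)|\le Ch^{1/p}$ for $h\le1$. Use the Cauchy–Schwarz inequality on $\{|z+x|\le n^{-1/4}\}$, and $|D|\le Cn^{1/4}$ elsewhere. ∎

Put $F(\lambda)=S(\lambda)/\sqrt{v(\lambda)}$, $\Sigma(\lambda,\mu)=EF(\lambda)F(\mu)$ and $d_n=n^{-1/2-1/(16p)}$. Note that $\Sigma(\lambda,-\lambda)=1$.

**Lemma 2.** *(i) If $|\lambda+\mu|\ge d_n$, then $|\Sigma(\lambda,\mu)|\le Cn^{-1/(16p)}$.*

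*(ii) There are symmetric sets $\Lambda_n'\subset\Lambda_n$ with $\#\Lambda_n'\sim n$ such that $\Sigma(\lambda,\mu)\to0$ uniformly over $\lambda,\mu\in\Lambda_n'$ with $\lambda+\mu\ne0$.*

*Proof.* We have

$$ES(\lambda)S(\mu)=\frac1n\int D(\lambda+x)D(\mu-x)f_\varepsilon(x)\,dx.\tag{6}$$

At each $x$, one of the two kernels is at most $2\pi/|\lambda+\mu|$ in modulus. Lemma 1 and (4) give $|\Sigma(\lambda,\mu)|\le Cn^{-1/2-1/(8p)}/|\lambda+\mu|$, which proves (i).

Let $f_n$ be the Fejér mean of $f_\varepsilon$ of order $\lfloor n^{1/4}\rfloor$, so that $r_n=\|f_\varepsilon-f_n\|_1\to0$. If $\lambda+\mu\in\Lambda_n\setminus\{0\}$, any $n-h$ consecutive terms $e^{i(\lambda+\mu)t}$ have a sum of modulus at most $h$. So $f_n$ contributes $O(n^{-1/2})$ to (6). The remainder contributes at most $\sqrt{w(\lambda)w(\mu)}$, where

$$w(\lambda)=\frac1n\int|D(\lambda+x)|^2|f_\varepsilon(x)-f_n(x)|\,dx.$$

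The average of $w$ over $\Lambda_n$ is $r_n$. Take $\Lambda_n'=\{w\le\sqrt{r_n}\}$. ∎

## 3. Poisson limit theorem

**Theorem 1.** *Assume **A1**–**A3**. Let the sets $J_n\subset\Lambda_n^+$ satisfy $\#J_n\sim n/2$ and **B1**. Then the point process on $[0,\pi]\times(-\infty,\infty]$ formed by the points*

$$\Big(\lambda,\ \frac{I(\lambda)}{v(\lambda)}-\log\frac n2\Big),\qquad\lambda\in J_n,$$

*converges in distribution to the Poisson process with intensity $\pi^{-1}e^{-y}d\lambda\,dy$. In particular, (3) holds with the maximum taken over $J_n$.*

The proof uses three lemmas. We identify $\mathbb C^k$ with $\mathbb R^{2k}$, and write $\preceq$ for the order of symmetric matrices.

**Definition 2.** A random vector $Y\in\mathbb C^k$ is *$\eta$-standard* if there are a random matrix $L$ with $\|L\|^2\le\eta$, and a standard normal $Z\in\mathbb R^{2k}$ independent of $(Y,L)$, such that $Y+LZ\sim N(0,\frac{1+\eta}2\mathrm{Id})$.

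The first lemma is a matrix form of the classical device of completing the conditional variance of a martingale (see Bolthausen, 1982). Its point is that one modification serves all sets of coordinates at once.

**Lemma 3.** *Let $(M_\tau)_{\tau\in[0,1]}$ be a continuous martingale in $\mathbb C^d=\mathbb R^{2d}$ with $M_0=0$. Let $\Gamma\succeq0$ and $\epsilon>0$ be non-random. Let $\Omega_0$ be the event that all entries of $\langle M\rangle_1-\Gamma$ are at most $\epsilon$ in modulus.*

*On an extension of the probability space there is a vector $Y$, equal to $M_1$ on $\Omega_0$, with the following property. For every set $\mathcal I$ of $k$ complex coordinates, $Y_{\mathcal I}$ is $\eta$-standard whenever*

$$\|\Gamma_{\mathcal I}-\tfrac12\mathrm{Id}\|+2k\epsilon\le\eta/2.$$

*Proof.* Let $\mathcal G$ be the compact convex set of symmetric matrices that are entrywise within $\epsilon$ of $\Gamma$. The set

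$$\mathcal C=\{X:X\preceq X'\text{ for some }X'\in\mathcal G\}$$

is closed and contains $0$. Taking the filtration right-continuous, define the stopping time $\tau^*=\inf\{\tau:\langle M\rangle_\tau\notin\mathcal C\}\wedge1$. By continuity, $\langle M\rangle_{\tau^*}\in\mathcal C$.

Let $V\succeq0$ be the matrix of least Hilbert–Schmidt norm for which $\tilde\Gamma=\langle M\rangle_{\tau^*}+V\in\mathcal G$. It is unique, and it is a Borel function of $\langle M\rangle_{\tau^*}$. Put $Y=M_{\tau^*}+V^{1/2}Z'$, with $Z'$ an independent standard normal vector. On $\Omega_0$ we have $\tau^*=1$ and $V=0$, so $Y=M_1$.

Given $\mathcal I$, let $L$ be the square root of $\frac{1+\eta}2\mathrm{Id}-\tilde\Gamma_{\mathcal I}$. This matrix lies between $0$ and $\eta\,\mathrm{Id}$. For a real vector $z$ supported on $\mathcal I$, integrating out $Z$ and $Z'$ gives

$$Ee^{i\langle z,Y_{\mathcal I}+LZ\rangle}=e^{-(1+\eta)|z|^2/4}\,E\exp\big\{i\langle z,M_{\tau^*}\rangle+\tfrac12z^{\top}\langle M\rangle_{\tau^*}z\big\}.$$

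The last expectation equals $1$, because the stopped exponential local martingale is bounded. ∎

**Lemma 4.** *Fix $k$. Let $u\to\infty$, let $u_j=u+O(1)$, and let $Y\in\mathbb C^k$ be $\eta$-standard. The following estimates for $\Pi=P\{|Y_j|^2>u_j,\ j\le k\}$ are uniform in $Y$.*

*(i) If $\eta\le2$, then $\Pi\le\exp\{-ku/(1+\eta)+O(\sqrt u)\}$.*

*(ii) If $\eta u\to0$, then $\Pi=(1+o(1))e^{-\sum u_j}$.*

*Proof.* Put $\Pi(s)=P\{|Y_j|>\sqrt{u_j}-s,\ j\le k\}$. The same probability for $Y+LZ$ is

$$\Pi_0(s)=\exp\Big\{-\sum_j(\sqrt{u_j}-s)_+^2/(1+\eta)\Big\}.$$

Since $|LZ|\le\sqrt\eta|Z|$ and $Z$ is independent of $Y$, for every $b>0$

$$\Pi(s)P\{|Z|\le b\}\le\Pi_0(s+b\sqrt\eta),\qquad\Pi_0(s)\le E\,\Pi(s+\sqrt\eta|Z|).\tag{7}$$

The first inequality, with $s=0$ and $b=1$, gives (i).

In case (ii), $\Pi_0(\pm b\sqrt\eta)\sim e^{-\sum u_j}$ for each fixed $b$. The first inequality therefore gives the upper bound on letting $b\to\infty$. With $b=1$ it also gives $\Pi(s)\le Ce^{-\sum u_j+Cs\sqrt u}$ for all $s\ge0$. The second inequality then yields, for large $u$,

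$$\Pi_0(-b\sqrt\eta)\le\Pi(0)+Ce^{-\sum u_j}E[e^{|Z|};|Z|>b].$$

Letting $u\to\infty$ and then $b\to\infty$ gives the lower bound. ∎

We now construct the martingales. Let $W_\tau(t)$, $\tau\in[0,1]$, $t\in\mathbb Z$, be jointly Gaussian Brownian motions with $EW_\tau(s)W_{\tau'}(t)=B(s-t)\min(\tau,\tau')$. We may assume that $\xi=W_1$. For a square-integrable function $R=\sum_{q\ge1}c_qH_q/q!$ put

$$R_\tau=\sum_q\frac{c_q\tau^{(q-1)/2}}{(q-1)!}H_{q-1},\qquad U_t^R(\tau)=R_\tau\big(W_\tau(t)/\sqrt\tau\big).$$

Itô's formula, applied to each $\tau^{q/2}H_q(W_\tau(t)/\sqrt\tau)$, gives

$$R(\xi(t))=\int_0^1U_t^R(\tau)\,dW_\tau(t).$$

We regard $U_t^R$ as a random element of $L_2[0,1]$, so that $E\|U_t^R\|^2=ER^2(\xi(0))$. Define

$$Q^{R,R'}(\lambda,\mu)=\frac1n\sum_{s,t=1}^ne^{i\lambda s+i\mu t}B(s-t)\langle U_s^R,U_t^{R'}\rangle.\tag{8}$$

Then $S(\lambda)$ and $S(\mu)$ are terminal values of continuous martingales whose bilinear covariation at time $1$ is $Q=Q^{G,G}(\lambda,\mu)$. Moreover, $EQ=ES(\lambda)S(\mu)$.

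**Lemma 5.** *Under **A1**–**A3** there are constants $c,K>0$ with the following properties.*

*(i) For every $A>0$ there is $A'>0$ such that*

$$\max\frac{|Q(\lambda,\mu)-EQ(\lambda,\mu)|}{\sqrt{v(\lambda)v(\mu)}}=O_P\big((\log n)^{-A}+\omega(n^c)\big).$$

*The maximum is over $\lambda,\mu\in\Lambda_n$ with $\delta_n(\lambda),\delta_n(\mu)\le(\log n)^{-A'}$.*

*(ii) For any non-random sets $\mathcal R_n\subset\Lambda_n$,*

$$\max_{\lambda\in\mathcal R_n}|F(\lambda)|^2=O_P\big(\log^K(2+\#\mathcal R_n)\big).$$

This is the main estimate of the paper. It is proved in Appendix 1.

*Proof of Theorem 1.* Take $A=2$ in Lemma 5, and call $\lambda$ *resonant* if $\delta_n(\lambda)>(\log n)^{-A'}$. By **B1** and Lemma 5(ii), the maximum of $|F|^2$ over the resonant $\lambda\in J_n$ is $o_P(\log n)$. These frequencies can be discarded.

Apply Lemma 3 to the martingale whose terminal value is the vector of the remaining $F(\lambda)$, with $\Gamma$ the covariance matrix of that vector. Covariations of real and imaginary parts are linear combinations of the $Q(\pm\lambda,\pm\mu)/\sqrt{v(\lambda)v(\mu)}$. By Lemma 5(i) and **A2**, we can choose $\epsilon=\epsilon_n=o(1/\log n)$ so that $P(\Omega_0)\to1$. So we may replace $F$ by $Y$. For a set $\mathcal I$ of $k$ frequencies,

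$$\|\Gamma_{\mathcal I}-\tfrac12\mathrm{Id}\|\le2k\max\{|\Sigma(\lambda,\mu)|:\lambda,\mu\in\pm\mathcal I,\ \lambda+\mu\ne0\}.\tag{9}$$

Put $u=\log(n/2)$ and fix a level $y$. We discard two more classes of frequencies.

* At most $Cnd_n$ frequencies have $|2\lambda|<d_n$. Since $\Gamma_{\{\lambda\}}\succeq0$ has trace $1$, each $Y(\lambda)$ is $(1+4\epsilon_n)$-standard. Lemma 4(i) gives $P\{|Y(\lambda)|^2>u+y\}\le n^{-1/2+o(1)}$. The sum over this class tends to zero.
* Every other $Y(\lambda)$ is $o(1/\log n)$-standard, by (9) and Lemma 2(i). The same probability is then $O(1/n)$. Thus the $o(n)$ such frequencies outside $\Lambda_n'$ can be discarded.

The set that remains has $(1+o(1))n/2$ elements. Let $\mathcal U$ be a finite union of rectangles $(a,a']\times(y,y']$, with $y'\le\infty$, and let $\mathcal U_\lambda$ be its section at $\lambda$. The $k$th factorial moment of the number of points in $\mathcal U$ is a sum over $k$-tuples of distinct frequencies.

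There are $O(n^kd_n)$ tuples with $|\lambda_j\pm\lambda_l|<d_n$ for some $j\ne l$. For these, $Y_{\mathcal I}$ is $o(1)$-standard by Lemma 2(ii). By Lemma 4(i), each contributes at most $n^{-k+o(1)}$, so their total tends to zero.

For all other tuples, $Y_{\mathcal I}$ is $o(1/\log n)$-standard. By Lemma 4(ii) and inclusion–exclusion, each contributes

$$\prod_{j=1}^k\Big(\frac2n\int_{\mathcal U_{\lambda_j}}e^{-y}dy\Big)+o(n^{-k}).$$

The factorial moment therefore converges to $(\int_{\mathcal U}\pi^{-1}e^{-y}d\lambda\,dy)^k$. Hence the mean number of points in $\mathcal U$, and the probability that there is none, converge to their Poisson values. Kallenberg's criterion (Resnick, 1987, Proposition 3.22) completes the proof. ∎

## 4. Scarcity of resonances and the Gumbel law

**Theorem 2.** *Assume **A1**–**A3**. Condition **B1** holds with $J_n=\Lambda_n^+$, and hence (3) is true, in each of the following cases.*

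*(a) **A1** holds with $p=m$, where $m$ is the smallest index $q\ge2$ with $C_q\ne0$.*

*(b) **A4** holds.*

*In addition:*

*(c) If $\sigma$ has a density $f\in L_{1+\beta}$, $\beta>0$, then **B1** holds for some sets $J_n$ with $\#(\Lambda_n^+\setminus J_n)=O(n^{1-c})$.*

**Remark 2.** The Breuer–Major condition requires $\sum_t|B(t)|^{m_0}<\infty$, where $m_0$ is the Hermite rank of $G$. For non-linear $G$ it implies (a). For linear $G$ we have $\delta_n=0$, and Theorem 1 applies directly.

*Proof.* Fix $r,r'$ as in Definition 1, and put $q=r+r'$.

**(a)** Here $q=m$. Let $X=n^{r/m-1}T_r$ and $X'=n^{r'/m-1}T_{r'}$. Their norms are bounded, by (5). The quantity $n^{-1}\|T_r^{1/2}\Delta_\lambda T_{r'}^{1/2}\|^2$ is the spectral radius of $X\Delta_\lambda X'\Delta_\lambda^*$, so it is at most $\|X\Delta_\lambda X'\|$.

For $\theta\ge1$, let $X_1$ and $X_1'$ keep only the entries with $|B(s-t)|\le\theta n^{-1/m}$. Then $|X_1(s,t)|\le\theta^r/n$ and

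$$\|X-X_1\|\le n^{r/m-1}(\theta n^{-1/m})^{r-m}\sum_t|B(t)|^m\le C/\theta.$$

The same bounds hold for $X'$, with $r'$ in place of $r$. Thus $\|X\Delta_\lambda X'\|\le C/\theta+\|X_1\Delta_\lambda X_1'\|_{HS}$. By Parseval's identity,

$$\sum_{\lambda\in\Lambda_n}\|X_1\Delta_\lambda X_1'\|_{HS}^2=n\sum_{s,t,s'}|X_1(s,t)X_1'(t,s')|^2\le\theta^{2m}.$$

Hence $\delta_n^2\le C/\theta$ outside a set of at most $m\theta^{2m+2}$ frequencies. Take for $\theta$ a power of $\log n$.

**(b)** Let $\Xi=\{\pm\varkappa_j\}$, and let $\Xi_r$ be the set of sums of $r$ elements of $\Xi$. By **A4**, $1\le\phi_j(x)/\phi_j(y)\le(y/x)^{1-\alpha}$ for $x\le y$. It follows that

$$\sigma(x;h)\asymp h\sum_j\phi_j\big(\max(|x-\varkappa_j|,h)\big),\qquad0<h\le\pi.$$

Therefore, for $h\le d\le\pi$,

$$c\,(h/d)\,\sigma^{*r}(x;d)\le\sigma^{*r}(x;h)\le C(h/d)^\alpha\sigma^{*r}(x;d).\tag{10}$$

Indeed, this holds for $r=1$ and is preserved by convolution.

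Let $\sigma_1$ be the restriction of $\sigma$ to the points at distance more than $d$ from $\Xi$. If $z$ is such a point and $|z-x|\le h\le d$, then $\max(|x-\varkappa_j|,d)\le2|z-\varkappa_j|$. Hence $\sigma_1(x;h)\le C(h/d)\sigma(x;d)$ for all $x$. If a sum of $r$ points is at distance more than $rd$ from $\Xi_r$, one of them is at distance more than $d$ from $\Xi$. Consequently

$$\sigma^{*r}(x;h)\le C(h/d)\,\sigma^{*r}(x;d)\qquad\text{if }\ \mathrm{dist}(x,\Xi_r)>(r+1)d.\tag{11}$$

Also, $v(\lambda)\ge cn\,\sigma^{*q}(\lambda;1/n)$ by (4). So (10) gives

$$\sigma^{*q}(\lambda;y)\le Cy\,v(\lambda),\qquad y\ge1/n.\tag{12}$$

Now let $\mathrm{dist}(\lambda,\Xi_q)>(q+2)d$ with $nd\ge8$, and put $h=n^{-1}(nd)^{\alpha/3}$. Then $1/n\le h\le d/2$. The matrix $T_r$ is the Gram matrix of the functions $e^{itx}$ in $L_2(\sigma^{*r})$. Hence $\|T_r^{1/2}\Delta_\lambda T_{r'}^{1/2}\|$ is the norm of the operator from $L_2(\sigma^{*r'})$ to $L_2(\sigma^{*r})$ with kernel $D(\lambda+x+y)$.

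By (12) and a dyadic decomposition, the part of this kernel on $\{|\lambda+x+y|>h\}$ has squared Hilbert–Schmidt norm at most $Cv(\lambda)/h$. For the other part, divide the $x$-circle into equal arcs of length between $h/2$ and $h$. The corresponding $y$-arcs have bounded overlap, so its squared norm is at most

$$Cn^2\sup_x\sigma^{*r}(x;2h)\,\sigma^{*r'}(-\lambda-x;2h).$$

For each $x$, (11) applies to at least one factor, and (10) applies to the other. The expression is therefore at most $Cn^2(h/d)^{1+\alpha}\sigma^{*q}(\lambda;2d)$. Using (12) again, we obtain

$$\frac{\|T_r^{1/2}\Delta_\lambda T_{r'}^{1/2}\|^2}{nv(\lambda)}\le\frac C{nh}+Cnh\Big(\frac hd\Big)^\alpha\le C(nd)^{-\alpha/3}.$$

Thus $\delta_n(\lambda)>(\log n)^{-A}$ only within distance $C(\log n)^{6A/\alpha}/n$ of the finite set $\bigcup_{q\le p}\Xi_q$. This proves **B1**.

**(c)** Let $\gamma=1/(2p)$ and $\tilde f=f\mathbf 1\{f>n^\gamma\}$, so that $\|\tilde f\|_1\le Cn^{-\gamma\beta}$. Let $\tilde T_r$ be the covariance matrix corresponding to the density $\tilde f^{*r}$. Since $0\le f^{*r}-\tilde f^{*r}\le rn^\gamma$, we have $0\preceq T_r-\tilde T_r\preceq Cn^\gamma\mathrm{Id}$.

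The quantity $\|X^{1/2}\Delta_\lambda X'^{1/2}\|^2$ is subadditive in each of $X,X'\succeq0$. Hence, by (5),

$$n^{-1}\|T_r^{1/2}\Delta_\lambda T_{r'}^{1/2}\|^2\le Cn^{-\gamma}+n^{-1}\mathrm{tr}(\Delta_\lambda^*\tilde T_r\Delta_\lambda\tilde T_{r'}).$$

The last term is non-negative, and its average over $\Lambda_n$ is $\|\tilde f\|_1^q\le Cn^{-2\gamma\beta}$. So it exceeds $n^{-\gamma\beta}$ for only $O(n^{1-\gamma\beta})$ frequencies. Remove these. ∎

Condition **B1** cannot be dropped from Theorem 1, and the exponent $m$ in Theorem 2(a) cannot be increased.

**Theorem 3.** *Let $m\ge2$ and $G=H_m$. There is a stationary standard Gaussian sequence with spectral density bounded away from zero and with $\sum_t|B(t)|^p<\infty$ for every real $p>m$, such that, along a subsequence of sample sizes,*

$$P\Big\{\max_{\lambda\in\Lambda_n^+}I(\lambda)/v(\lambda)\ge c(\log n)^{2m/3}\Big\}\longrightarrow1.$$

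The construction is given in Appendix 2.

## 5. Detection and estimation of a weak harmonic

Fix a band $\mathcal J=[\underline\varphi,\overline\varphi]\subset(0,\pi)$. Consider (1) with a single harmonic:

$$x(t)=a_n\cos(\varphi_nt+\psi_n)+\varepsilon(t),\qquad\varphi_n\to\varphi\in(\underline\varphi,\overline\varphi).$$

**B2.** $E|\varepsilon(0)|^s<\infty$ for some $s>2$, and $f_\varepsilon$ is Hölder continuous on a neighbourhood of $\mathcal J$.

**Remark 3.** In the model (2), each power $B^q$ is again of the form (2). So $f_\varepsilon$ is locally Hölder continuous except at the finitely many points $\pm\varkappa_{j_1}\pm\dots\pm\varkappa_{j_q}$ with $C_q\ne0$ and $\alpha_{j_1}+\dots+\alpha_{j_q}\le1$. Any band avoiding these points is allowed.

Let $I_x$ and $I_g$ be the periodograms of the data and of the harmonic. Let $\hat v(\lambda)$ be the average of $I_x(\mu)$ over $\mu\in\Lambda_n$ with $|\mu-\lambda|\le n^{-1/2}$. Define

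$$\mathcal T_n=\max_{\lambda\in\Lambda_n\cap\mathcal J}\frac{I_x(\lambda)}{\hat v(\lambda)}-\log\#(\Lambda_n\cap\mathcal J),$$

and let $\hat\varphi_n$ be a frequency at which the maximum is attained.

**Theorem 4.** *Assume **A1**–**A3**, **B1** with $J_n=\Lambda_n^+$, and **B2**. Suppose that*

$$\frac{\max_{\lambda\in\Lambda_n^+}I_g(\lambda)}{2\pi f_\varepsilon(\varphi)\log n}\longrightarrow\beta\in[0,\infty).$$

*(i) If $\beta<1$, and in particular if $a_n=0$, then $P\{\mathcal T_n\le y\}\to\exp(-e^{-y})$. The estimate $\hat\varphi_n$ is asymptotically uniform on $\mathcal J$.*

*(ii) If $\beta>1$, then $\mathcal T_n/\log n\to\beta-1$ in probability, and $P\{|\hat\varphi_n-\varphi_n|\le2\pi/n\}\to1$.*

So the test that compares $\mathcal T_n$ with a Gumbel quantile has the correct asymptotic level. Its power tends to that level for $\beta<1$, and to one for $\beta>1$. When $\varphi_n\in\Lambda_n$, the threshold is $a_n^2=8\pi f_\varepsilon(\varphi)n^{-1}\log n$.

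*Proof.* Let $\mathcal J'$ be a slightly larger band on which **B2** still holds. For $\lambda,\mu\in\Lambda_n\cap\mathcal J'$,

$$ES(\lambda)S(-\mu)=2\pi f_\varepsilon(\lambda)\mathbf 1\{\lambda=\mu\}+O(n^{-c}),\qquad ES(\lambda)S(\mu)=O(n^{-c}).\tag{13}$$

To prove the first relation when $|\lambda-\mu|<d_n$, subtract the constant $f_\varepsilon(\lambda)$ from the density in (6), and use the Cauchy–Schwarz inequality and Hölder continuity. The other cases then follow from Lemma 2(i).

Suppose first that $a_n=0$. Now $\omega(n^c)$ decays like a power of $n$. Lemma 5(i) with $A=13$ therefore allows $\epsilon_n=(\log n)^{-12}$ in Lemma 3. Divide the non-resonant frequencies of $\mathcal J'$ into consecutive groups of size $k=\lceil\log^4n\rceil$. By (9) and (13), each group $Y_{\mathcal I}$ is $O(\log^{-8}n)$-standard.

A standard normal vector in $\mathbb R^{2k}$ has length $\sqrt{2k}+O(\sqrt{\log n})$ with probability at least $1-n^{-2}$. Apply this to both Gaussian vectors in Definition 2. With probability tending to one,

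$$k^{-1}|Y_{\mathcal I}|^2=1+O(\log^{-3/2}n)\quad\text{for all groups }\mathcal I.$$

Each averaging window contains of order $\sqrt n$ frequencies. By **B1**, all but $n^{o(1)}$ of them lie in complete groups inside the window. The others have $|F|^2=O_P(\log^Kn)$ uniformly, by Lemma 5(ii). Hence, uniformly on $\Lambda_n\cap\mathcal J$,

$$\hat v/v=1+O_P(\log^{-3/2}n).\tag{14}$$

Theorem 1 and (14) give (i) for $a_n=0$.

In general, $\sqrt{I_g(\lambda)}=\frac{|a_n|}{2\sqrt n}(|D(\lambda-\varphi_n)|+O(1))$ on $\Lambda_n^+$. It follows that $na_n^2=O(\log n)$ and

$$\sqrt{I_g(\lambda)}\le\frac{C\sqrt{\log n}}{1+n|\lambda-\varphi_n|}.$$

It also follows that $I_g(\lambda)\le(\frac14+o(1))\max_{\Lambda_n^+} I_g$ when $|\lambda-\varphi_n|>2\pi/n$. The harmonic changes $\sqrt{\hat v}$ by $O(n^{-1/4}\sqrt{\log n})$, so (14) remains true.

Consider the frequencies of the band with $n|\lambda-\varphi_n|>\log^2n$. There $I_x-I=O_P(1/\log n)$ uniformly, because $\max I=O_P(\log n)$ on the band. On the other $O(\log^2n)$ frequencies, Lemma 5(ii) gives $I=o_P(\log n)$, and so $I_x=I_g+o_P(\log n)$.

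The first set thus yields the Poisson limit of Theorem 1. On the second set, the maximum of $I_x/\hat v$ is $(\beta+o_P(1))\log n$, and if $\beta>1$ it is attained within $2\pi/n$ of $\varphi_n$ with probability tending to one. Both assertions follow. ∎

## 6. Final comments

Within the class **A1**–**A3**, slow decay of correlations does not by itself disturb Fisher's limit law, and neither does roughness of $G$. The law can fail only through a large number of resonant frequencies. Finitely many poles produce at most a power of $\log n$ of them, and so does the Breuer–Major condition. In Theorem 3, a growing family of spectral peaks changes the order of the maximum.

Condition **B1** has been shown to be sufficient, and no claim is made that it is necessary. Continuous time, the supremum over a continuum of frequencies, and covariances that decay more slowly than every power are not treated.

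## Appendices

### Appendix 1

Here we prove Lemma 5. We use four standard facts about Gaussian spaces. The first three can be found in Janson (1997, Chapters 5 and 10), and the fourth in Pisier (1986, Theorem 2.2).

**(G1)** Let $O_\theta\phi(w)=E\phi(\theta w+\sqrt{1-\theta^2}W)$. This operator multiplies the $q$th chaos by $\theta^q$. For Hilbert-valued $\phi$ and $1<s\le r$, we have $\|O_\theta\phi\|_r\le\|\phi\|_s$ if $\theta^2\le(s-1)/(r-1)$. In particular, $E|\phi(W)\psi(W')|\le\|\phi\|_{1+\rho}\|\psi\|_{1+\rho}$ for Brownian motions with correlation at most $\rho$ in modulus.

**(G2)** Let $X_1,\dots,X_N$ be Hilbert-valued polynomials of degree at most $d$ in Gaussian variables. Then $\|\max_j|X_j|\|_2\le C\log^{d/2}(N+2)\max_j\|X_j\|_2$, where $C$ depends only on $d$. This follows from (G1) with $r$ of order $\log(N+2)$.

**(G3)** The maximal correlation between square-integrable functions of two jointly Gaussian families equals the maximal correlation between their linear spans.

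**(G4)** Let $Z,Z'$ be independent standard normal vectors. Let $\Phi$ be a smooth map into a finite-dimensional normed space, with $\Phi$ and $\nabla\Phi$ integrable. Then $E\|\Phi(Z)-E\Phi(Z)\|\le\frac\pi2E\|\nabla\Phi(Z)Z'\|$.

Since $B(t)\to0$, we have $\rho=\max_{t\ne0}|B(t)|<1$. Set

$$\beta=\frac{1-\rho}{1+\rho},\qquad b=\frac1{8(p+1)},\qquad\gamma=\frac{b\beta}{2p},\qquad\gamma'=\frac\gamma{4p}.$$

Fix an integer $K\ge1+1/\gamma'$. In particular, $K>p$. Write

$$G=G_0+R,\qquad R=G_1+\tilde R,$$

where $G_0$ contains the Hermite terms of order less than $K$, and $G_1$ those of order in $[K,2K+p)$. Then

$$Q=Q^{R,R}+\big(Q^{G_0,G_0}+Q^{G_0,G_1}+Q^{G_1,G_0}\big)+\big(Q^{G_0,\tilde R}+Q^{\tilde R,G_0}\big).\tag{15}$$

The three groups are treated in turn.

**Step 1: terms of high Hermite rank.** We show that

$$\max_{\lambda,\mu\in\Lambda_n}|Q^{R,R}-EQ^{R,R}|=O_P\big(n^{-c}+\omega(n^c)\big).\tag{16}$$

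The same proof applies to $\tilde R$. Write $U_t=U_t^R$. Since $|E\langle U_s,U_t\rangle|\le C|B(s-t)|^{K-1}$, the means in (16) are bounded. So (16) also gives

$$\max|Q^{R,R}|+\max|Q^{\tilde R,\tilde R}|=O_P(1).\tag{17}$$

Call a lag $h=t-s$ in (8) *near* if $|B(h)|>n^{-\gamma}$, and *far* otherwise.

*Near lags.* There are at most $Cn^{p\gamma}=Cn^{b\beta/2}$ of them. Fix one, and put $X_s=\langle U_s,U_{s+h}\rangle$. We truncate $X_s$ at $n^b$.

If $h\ne0$, then $E|X_s|^{1+\beta}\le C$ by (G1), because $(1+\beta)(1+\rho)=2$. Hence $E[|X_s|;|X_s|>n^b]\le Cn^{-b\beta}$.

If $h=0$, split $G$ into its parts on $\{|G|\le n^{b/4}\}$ and $\{|G|>n^{b/4}\}$, and remove the Hermite terms of order less than $K$ from each. This splits $U_s$ as $U'+U''$ with $E\|U''\|^2\le\omega(n^{b/4})$. The Burkholder–Davis–Gundy inequality gives $E\|U'\|^4\le Cn^{b/2}$. Therefore

$$E[X_s;X_s>n^b]\le4E\|U''\|^2+4E\big[\|U'\|^2;\|U'\|^2>n^b/4\big]\le4\omega(n^{b/4})+Cn^{-b/2}.$$

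Let $\bar X_s$ be the truncated and centred variable. We remove the frequency as in Lemma 2 of Ivanov, Leonenko, Ruiz-Medina and Zhurakovsky (2013). For $s$ ranging over an interval of length at most $n$,

$$E\sup_z\Big|\sum_se^{izs}\bar X_s\Big|^4\le E\Big(\sum_{|k|<n}\Big|\sum_s\bar X_s\bar X_{s+k}\Big|\Big)^2\le2n\sum_{k,s,t}E\bar X_s\bar X_{s+k}\bar X_t\bar X_{t+k}.$$

Each factor depends on a block of one or two sites. Put $\epsilon=n^{-1/(p+1)}$. By **A1**, for all but $Cn^2\epsilon^{-p}=Cn^3\epsilon$ triples $(k,s,t)$, every correlation between different blocks is at most $\epsilon$ in modulus.

For such a triple, the covariance matrix of the first block, and that of the other three together, have eigenvalues at least $1-\rho-C\epsilon$. So the maximal linear correlation between the two groups is $O(\epsilon)$. This also holds for the Brownian paths, whose covariance has product form. By (G3), the expectation is $O(n^{4b}\epsilon)$. The exceptional triples contribute $O(n^{4b})$ each. Thus

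$$E\sup_z\Big|\frac1n\sum_se^{izs}\bar X_s\Big|\le Cn^b\epsilon^{1/4}=Cn^{-b}.$$

The total contribution of the near lags to the left side of (16) has mean at most $Cn^{-b\beta/2}+C\omega(n^{b/4})$.

*Far lags.* Their contribution to $EQ^{R,R}$ is $O(n^{-\gamma})$, since $K>p$. So it suffices to bound their contribution to $Q^{R,R}$. As $E\|U_0\|^2<\infty$, with probability tending to one we may replace every $U_t$ by

$$V_t=U_t\mathbf 1\{\|U_t\|\le\sqrt n\}.$$

We pass to weakly correlated sets of sites. Moment bounds on such sets go back to Taqqu (1977). See also Bardet and Surgailis (2013), and Milesis and Zheng (2026), who combine them with truncation at $\sqrt n$ for partial sums.

Join distinct sites $s,t$ if $|B(s-t)|>n^{-\gamma'}$. All degrees are less than some integer $N$ with $2\le N\le Cn^{\gamma/4}$. Mark sites independently with probability $1/N$, and let $\mathcal S$ be the set of marked sites with no marked neighbour. No two sites of $\mathcal S$ are joined. A pair at a far lag lies in $\mathcal S$ with probability at least $(eN)^{-2}$.

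Dividing each term by this probability, we write the far part of (8) as an average over $\mathcal S$ of sums

$$X=\sum_{s\ne t\in\mathcal S}w_{st}\langle V_s,V_t\rangle,\qquad|w_{st}|\le Cn^{-1-\gamma/2}.$$

Fix $\mathcal S$ and an even integer $r$; constants may now depend on $r$. In the expansion of $E|X|^r$, consider a term $E\prod_{l\le r}\langle V_{s_l},V_{t_l}\rangle$. Let its distinct sites have multiplicities $k_1,\dots,k_d$, so that $\sum_jk_j=2r$. The product is a contraction of the tensors $\phi_j=V^{\otimes k_j}$ attached to these sites, and no tensor is contracted with itself. By repeated use of the Cauchy–Schwarz inequality, this contraction is a multilinear form of norm at most one.

Put $\theta^2=2rn^{-\gamma'}$. For large $n$, the paths at the $d$ sites can be represented as $\theta W_j'+\sqrt{1-\theta^2}\,W_j''$. Here the $W_j''$ are independent of each other and of the $W_j'$. The correlations between different $W_j'$ are the original ones divided by $\theta^2$. They form a diagonally dominant, hence admissible, matrix. Integrating out the $W_j''$ and using Hölder's inequality, we bound the modulus of the term by $\prod_j\|O_\theta\phi_j\|_{2r}$.

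We claim that

$$\|O_\theta(V^{\otimes k})\|_{2r}\le Cn^{k/2-1},\qquad1\le k\le2r.\tag{18}$$

Let $\nu=2r\theta^2$, so that $n^\nu\to1$. For $k\ge2$, (G1) bounds the left side by $(E\|V\|^{k(1+\nu)})^{1/(1+\nu)}\le Cn^{k/2-1}$. For $k=1$, note that $U$ has no chaos of order less than $K-1$. So (G1) gives

$$\|O_\theta U\|_{2r}\le\|O_{\sqrt\nu}U\|_2\le C\nu^{(K-1)/2}\le Cn^{-1/2},$$

$$\|O_\theta(U-V)\|_{2r}\le\|U-V\|_{1+\nu}\le Cn^{-1/2}.$$

This proves (18).

Each pattern of coincidences among the sites therefore contributes at most $Cn^d\prod_jn^{k_j/2-1}=Cn^r$, apart from the weights. Hence $\|X\|_r\le Cn^{-\gamma/2}$. By Minkowski's inequality, the same bound holds for the average over $\mathcal S$. The maximum over the $n^2$ pairs $(\lambda,\mu)$ then has mean at most $Cn^{2/r-\gamma/2}$. Taking $r\ge8/\gamma$ completes the proof of (16).

**Step 2: polynomial terms.** Write $\xi(t)=\langle e_t,Z\rangle$ for $t\le n$, with $Z$ standard normal in $\mathbb R^n$. Let $q,q'<2K+p$ with $C_qC_{q'}\ne0$. Then $Q^{H_q,H_{q'}}$ is an integral over $\tau$, with bounded weight, of arrays distributed as

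$$X^{q,q'}(\lambda,\mu)=\frac1n\sum_{s,t}e^{i\lambda s+i\mu t}B(s-t)H_{q-1}(\xi(s))H_{q'-1}(\xi(t)).$$

Put $g_\lambda^q=n^{-1/2}\sum_se^{i\lambda s}e_s^{\otimes q}$. Then $\|g_\lambda^q\|^2=v_q(\lambda)\le Cv(\lambda)$. By the product formula, $X^{q,q'}-EX^{q,q'}$ is a fixed linear combination of multiple Wiener integrals of the contractions $g_\lambda^q\otimes_rg_\mu^{q'}$. The index satisfies $1\le r\le\min(q,q')$ and $r<\max(q,q')$.

Suppose that $r<q$; the other case is symmetric. The norm of the contraction is at most $\|g_\mu^{q'}\|$ times the norm of $g_\lambda^q$ as an operator from $r$-tensors to $(q-r)$-tensors. The Gram matrix of the $e_s^{\otimes r}$ is $T_r$, so this operator norm equals $n^{-1/2}\|T_{q-r}^{1/2}\Delta_\lambda T_r^{1/2}\|$. For $q\le p$ it is at most $\delta_n(\lambda)\sqrt{v(\lambda)}$. For $q>p$ it is at most $Cn^{-1/(2p)}$, by (5).

By (G2), over the frequencies allowed in Lemma 5(i),

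$$E\max\frac{|Q^{H_q,H_{q'}}-EQ^{H_q,H_{q'}}|}{\sqrt{v(\lambda)v(\mu)}}\le C(\log n)^{2K+p}\big((\log n)^{-A'}+n^{-1/(2p)}\big).$$

We choose $A'=A+2K+p$.

**Step 3: mixed terms.** Let $q<K$ with $C_q\ne0$. Then $Q^{H_q,\tilde R}$ has mean zero. It is an integral over $\tau$, with bounded weight, of arrays distributed as

$$X_\tau(\lambda,\mu)=\frac1n\sum_te^{i\mu t}\tilde R_\tau(\xi(t))\,\chi_t(\lambda),\qquad\chi_t(\lambda)=\sum_se^{i\lambda s}B(s-t)H_{q-1}(\xi(s)).$$

By Lemma 1 and (4),

$$E|\chi_t(\lambda)|^2=(q-1)!\int\Big|\int D(\lambda+x+y)e^{-itx}\sigma(dx)\Big|^2\sigma^{*(q-1)}(dy)\le Cn^{1-1/(4p)}v(\lambda).\tag{19}$$

Let $k=p+q-1$. For $\tau<1$ the function $\tilde R_\tau$ is smooth. Its Hermite expansion gives $\|\tilde R_\tau^{(j)}\|_2^2\le C(1-\tau)^{-j-1}$ for $j\le k$. Its Hermite rank is at least $2K+p-1$, while $\chi_t$ has degree $q-1$. So $X_\tau$ is orthogonal to all polynomials in $Z$ of degree less than $k$. Equivalently, its derivatives of order less than $k$ have mean zero.

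Apply (G4) $k$ times, with the maximum norm over $(\lambda,\mu)$. Then apply (G2) to the $k$ new Gaussian vectors, conditionally on $Z$. This gives

$$E\max_{\lambda,\mu}\frac{|X_\tau|}{\sqrt{v(\lambda)}}\le C(\log n)^{k/2}\,E\max_{\lambda,\mu}\frac{\|\nabla^kX_\tau\|_{HS}}{\sqrt{v(\lambda)}}.$$

In Leibniz's formula at least $p$ derivatives fall on $\tilde R_\tau$. For $j\ge p$ and any tensors $z_t$, (5) gives

$$\Big\|\sum_te_t^{\otimes j}\otimes z_t\Big\|^2\le\|T_j\|\sum_t\|z_t\|^2\le C\sum_t\|z_t\|^2.$$

Therefore

$$\|\nabla^kX_\tau\|_{HS}\le\frac Cn\sum_{l=0}^{q-1}\Big(\sum_t\tilde R_\tau^{(k-l)}(\xi(t))^2\Big)^{1/2}\max_t\|\nabla^l\chi_t(\lambda)\|_{HS}.$$

Since $\chi_t$ belongs to a fixed chaos, $E\|\nabla^l\chi_t\|_{HS}^2\le CE|\chi_t|^2$. The Cauchy–Schwarz inequality, (G2) and (19) now yield

$$E\max_{\lambda,\mu}\frac{|X_\tau|}{\sqrt{v(\lambda)}}\le C(\log n)^{k}(1-\tau)^{-(k+1)/2}n^{-1/(8p)}.$$

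Put $\zeta=n^{-1/(8p(k+1))}$. After division by $\sqrt{v(\lambda)}$, the integral over $\tau\le1-\zeta$ is $O_P(n^{-c})$, uniformly in $\lambda$ and $\mu$.

For the integral over $\tau>1-\zeta$, use the Cauchy–Schwarz inequality for the non-negative form defined by $T_1$. Its squared modulus is at most $Q^{\tilde R,\tilde R}(\mu,-\mu)$ times the part of $Q^{H_q,H_q}(\lambda,-\lambda)$ coming from $\tau>1-\zeta$. The first factor is $O_P(1)$ uniformly, by (17). For the second, $X^{q,q}(\lambda,-\lambda)$ is the squared norm of a vector-valued polynomial of degree $q-1$, and has mean at most $Cv(\lambda)$. By (G2), the second factor divided by $v(\lambda)$ is $O_P(\zeta\log^qn)$ uniformly.

So the normalized mixed terms are $O_P(n^{-c})$. Together with (15) and Steps 1 and 2, this proves Lemma 5(i).

**Step 4: proof of Lemma 5(ii).** The part of $F(\lambda)$ coming from $G_0$ is a polynomial of degree less than $K$ with $L_2$ norm at most one. So (G2) gives the required bound for it.

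Now take the part of $S(\lambda)$ coming from $R$. Its real and imaginary parts are terminal values of continuous martingales $M$ with $\langle M\rangle_1\le Q^{R,R}(\lambda,-\lambda)$. The exponential martingale inequality gives

$$P\{|M_1|>y,\ \langle M\rangle_1\le z\}\le2e^{-y^2/(2z)}.$$

By (17) and a union bound, the maximum of these parts over $\mathcal R_n$ is $O_P(\log^{1/2}(2+\#\mathcal R_n))$. Since $v\ge c$, the assertion follows. ∎

### Appendix 2

Here we prove Theorem 3. For a large integer $b$ put

$$M=2^b,\qquad n=2^{\lfloor b^{3/2}\rfloor},\qquad a=(M^3/n)^{1/m},\qquad w=n^{-1}M^{-m-2}.$$

Let $l_1,\dots,l_M$ be the integers whose expansion in base $m+1$ has at most $b$ digits, all equal to $0$ or $1$. Put $\mu_j=2\pi((m+1)^{b+1}+l_j)/n$. For large $b$ we have $m\mu_j\in\Lambda_n^+$, and

$$m\mu_j\pm\mu_{j_1}\pm\dots\pm\mu_{j_m}\equiv0\pmod{2\pi}\tag{20}$$

only when all signs are negative and $j_1=\dots=j_m=j$. Indeed, a positive sign puts the sum in $(0,2\pi)$. With all signs negative, the digits of the $l$'s add without carrying, so they must agree in each position.

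Let $Z_1,\dots,Z_M$ be independent stationary circular complex Gaussian sequences with $EZ_j(t)\overline{Z_j(0)}=e^{-w|t|}$. Define

$$\xi_b(t)=\sqrt a\sum_{j=1}^M\big(Z_j(t)e^{-i\mu_jt}+\overline{Z_j(t)}e^{i\mu_jt}\big).$$

This sequence is stationary, with a bounded spectral density and variance $2Ma$, which tends to zero as $b\to\infty$. Its covariance has $\ell_p$ norm at most

$$CMa\,w^{-1/p}=M^{O(1)}n^{1/p-1/m}.$$

This is summable in $b$ for every $p>m$.

Let $\xi$ be the sum of independent sequences $\xi_b$, with $b$ in a sparse infinite set, and of an independent Gaussian white noise that brings the variance to one. Choose the set inductively so that:

* the white noise has variance at least $1/2$;
* for each $b$, the white noise and the earlier components have total spectral density at most $M$;
* for each $b$, the later components have total variance at most $1/n$.

Then $\xi$ has the stated spectral and summability properties. Moreover, the $n\times n$ covariance matrix of $\xi'=\xi-\xi_b$ has norm at most $CM$.

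In terms of Wick powers,

$$H_m(\xi)=\sum_{k=0}^m\binom mk:\!\xi_b^k\!:\ :\!\xi'^{\,m-k}\!:.$$

For $k<m$, the covariance matrix of the $k$th term is a constant times an entrywise product. One factor is the covariance matrix of $\xi'$, and the others are covariance matrices with diagonal at most one. By Schur's inequality, its norm is at most $CM$. So these terms contribute $O(\sqrt M)$ to $S(\lambda)$ in $L_2$.

In the term $k=m$, replace each $Z_j(t)$ by $Z_j(0)$. For each $t\le n$ the mean square error is at most $C(Ma)^mwn$. So the mean square error in $S(\lambda)$ is at most $Cn(Ma)^mwn=CM$.

After this replacement, (20) shows that only one Wick monomial survives at $\lambda=m\mu_j$. Therefore

$$S(m\mu_j)=M^{3/2}\big(Z_j(0)^m+r_j\big),\qquad E|r_j|^2\le CM^{-2}.$$

It follows that $v(m\mu_j)\sim m!\,M^3$ uniformly in $j$, and that $\max_j|r_j|\to0$ in probability. The variables $|Z_j(0)|^2$ are independent and standard exponential. Hence

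$$\max_j\frac{I(m\mu_j)}{v(m\mu_j)}=(1+o_P(1))\frac{(\log M)^m}{m!}.$$

Since $\log M\asymp(\log n)^{2/3}$, Theorem 3 follows. ∎

## References

An, H.Z., Chen, Z.G. and Hannan, E.J. (1983). The maximum of the periodogram. *J. Multivariate Anal.* **13**, 383–400.

Bardet, J.-M. and Surgailis, D. (2013). Moment bounds and central limit theorems for Gaussian subordinated arrays. *J. Multivariate Anal.* **114**, 457–473.

Bolthausen, E. (1982). Exact convergence rates in some martingale central limit theorems. *Ann. Probab.* **10**, 672–688.

Breuer, P. and Major, P. (1983). Central limit theorems for non-linear functionals of Gaussian fields. *J. Multivariate Anal.* **13**, 425–441.

Davis, R.A. and Mikosch, T. (1999). The maximum of the periodogram of a non-Gaussian sequence. *Ann. Probab.* **27**, 522–536.

Eldan, R., Mikulincer, D. and Zhai, A. (2020). The CLT in high dimensions: quantitative bounds via martingale embedding. *Ann. Probab.* **48**, 2494–2524.

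Fisher, R.A. (1929). Tests of significance in harmonic analysis. *Proc. Roy. Soc. London A* **125**, 54–59.

Hannan, E.J. (1961). Testing for a jump in the spectral function. *J. Roy. Statist. Soc. B* **23**, 394–404.

Ivanov, A.V., Leonenko, N.N., Ruiz-Medina, M.D. and Savich, I.N. (2013). Limit theorems for weighted nonlinear transformations of Gaussian stationary processes with singular spectra. *Ann. Probab.* **41**, 1088–1114.

Ivanov, A.V., Leonenko, N.N., Ruiz-Medina, M.D. and Zhurakovsky, B.M. (2013). Estimation of harmonic component in regression with cyclically dependent errors. arXiv:1306.5392.

Janson, S. (1997). *Gaussian Hilbert Spaces*. Cambridge University Press, Cambridge.

Koike, Y. (2019). Gaussian approximation of maxima of Wiener functionals and its application to high-frequency data. *Ann. Statist.* **47**, 1663–1687.

Lin, Z. and Liu, W. (2009). On maxima of periodograms of stationary processes. *Ann. Statist.* **37**, 2676–2695.

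Milesis, D. and Zheng, G. (2026). $L^p$ maximal inequalities for Gaussian subordination with applications to Breuer–Major–Donsker principles. arXiv:2610.09404.

Nualart, D. and Peccati, G. (2005). Central limit theorems for sequences of multiple stochastic integrals. *Ann. Probab.* **33**, 177–193.

Pisier, G. (1986). Probabilistic methods in the geometry of Banach spaces. In *Probability and Analysis*, Lecture Notes in Math. **1206**, 167–241. Springer, Berlin.

Resnick, S.I. (1987). *Extreme Values, Regular Variation, and Point Processes*. Springer, New York.

Rosenblatt, M. (1981). Limit theorems for Fourier transforms of functionals of Gaussian sequences. *Z. Wahrsch. Verw. Gebiete* **55**, 123–132.

Taqqu, M.S. (1977). Law of the iterated logarithm for sums of non-linear functions of Gaussian variables that exhibit a long range dependence. *Z. Wahrsch. Verw. Gebiete* **40**, 203–238.
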